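# Soundness of security witnesses without strategy translation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Namjoshi and Tabajara showed that automaton-based refinement relations certify that a program transformation preserves a security hyperproperty, for any quantifier prefix. Their proof translates each attack strategy on the target program, move by move, into one on the source. We give a proof that translates no strategy. A witness yields one implication between the quantifier-free parts of the property, and we put the same quantifiers in front of both sides. A single source strategy, "keep the formula false", then matches every winning target strategy. The proof covers all three of their rules at full strength.

## 1. Previous results and what is new

The main result of Namjoshi and Tabajara [1] is the soundness of their witnesses for secure compilation. It consists of three rules:

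- one for universal properties (Theorem 2 of [1]);
- one for arbitrary properties of input-deterministic programs (Theorem 5);
- one for arbitrary properties of arbitrary programs (Theorem 6).

These generalize earlier rules for noninterference [2] and constant-time execution [3]. I know of no proof of the general result other than the one in [1]. Numbering and comparisons refer to the arXiv version.

That proof builds a source strategy from each target strategy. The source strategy runs a hidden play of the target game and passes moves back and forth through a bisimulation (Definition 5 of [1]).

**What is new** is a proof that removes this construction. It rests on two observations.

1. Preservation, although defined by comparing strategies, is just an inclusion between two sets of input tuples.
2. The quantifiers for both programs can be made to range over the same set, namely the pairs of bisimilar executions. Quantifier alternation then needs no separate argument.

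The proof also gives slightly more. The matching strategy depends only on the source program and the property, and the second rule needs determinism only of the source.

The general ideas are classical. The step-by-step transfer of accepting runs is the usual argument for direct simulation [4]. It is also used in [1], and I claim no new idea for that step, which is nearly all of the universal rule. Staying in the winning region is the familiar most permissive strategy; see [5]. Viewing a bisimulation as one object with two projections is standard [6]. Step 3 below is an instance of the preservation of positive formulas by surjective homomorphisms [7], in its multivalued form [8, 9]. No result of these papers, or of [1], is assumed.

## 2. Definitions and statement

The definitions are those of [1].

**Programs.** Fix a set Λ of labels and a subset I of inputs. Λ may contain a silent label ε ∉ I. A *program* is a Λ-labelled transition system with an initial state, in which every state has an outgoing transition. An *execution* is an infinite path from the initial state. We assume that no execution is eventually silent.

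The *observation sequence* of an execution lists its non-silent labels, and its *input sequence* lists its labels in I. A program is *input-deterministic* if executions with the same input sequence have the same observation sequence. Two labels *agree on inputs*, written $u=_I v$, if they are equal or both lie outside I.

A *bundle* is a k-tuple of executions of one program. Bundles x and y are *input-equivalent* if $x_i$ and $y_i$ have the same input sequence for every i. Throughout, S is the source program and T the target.

**Properties.** A *security property* is a formula

$$\varphi \;=\; Q_1\pi_1\cdots Q_k\pi_k:\ \kappa(\pi_1,\dots,\pi_k),\qquad Q_i\in\{\forall,\exists\}.$$

The variables range over executions, and κ depends only on their observation sequences. A bundle is *violating* if it falsifies κ.

We are given a Büchi automaton A over $\Lambda^k$ with accepting set F, which may be nondeterministic and infinite. It reads the labels of a bundle in lockstep and accepts exactly the violating bundles. Without silent labels, A is simply the automaton for the negation of κ. Section 4 constructs A when silent labels occur.

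**Preservation.** In the game for φ on a program, executions $\pi_1,\dots,\pi_k$ are chosen in order, by Alice at ∃ and by Bob at ∀. A *strategy* for Bob assigns a nonempty set of allowed moves to each history at which it is his turn. Its *plays* are the bundles in which all of Bob's moves are allowed. It is *winning* if all its plays are violating.

A strategy σ on S *matches* a strategy ξ on T if every play x of ξ has an input-equivalent play y of σ such that A accepts y if it accepts x. The last condition is automatic when σ is winning. The transformation from S to T *preserves* φ if every winning strategy on T is matched by a winning strategy on S.

**Witnesses.** A *bisimulation* is a relation B between the states of T and of S that relates the initial states and has the following property. Whenever $t\,B\,s$, each transition from either state has a counterpart from the other, with labels that agree on inputs and successors related by B.

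A *step* $(q,t)\xrightarrow{v}(q',t')$ of $A\times T^k$ consists of a transition $q\xrightarrow{v}q'$ of A and transitions $t_i\xrightarrow{v_i}t'_i$ of T for $i=1,\dots,k$. Steps of $A\times S^k$ are defined likewise.

Let R be a relation between the states of these two products that relates their initial states. A source step $(p,s)\xrightarrow{u}(p',s')$ *answers* the target step above if

$$u_i=_I v_i\ \text{ for all } i,\qquad (q',t')\,R\,(p',s'),\qquad q'\in F\Rightarrow p'\in F.$$

There are two kinds of witness. Each imposes a condition on every related pair $(q,t)\,R\,(p,s)$ and every step $(q,t)\xrightarrow{v}(q',t')$.

- R is a *refinement* if some step from $(p,s)$ answers the given step.
- R is a *refinement relative to B* if, for all transitions $s_i\xrightarrow{u_i}s'_i$ with $t_i\,B\,s_i$, $u_i=_I v_i$ and $t'_i\,B\,s'_i$ for every i, some step of the form $(p,s)\xrightarrow{u}(p',s')$ answers the given step.

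**Theorem.** *The transformation from S to T preserves φ in each of the following cases.*

- **(U)** *All quantifiers of φ are universal, and there is a refinement R.*
- **(D)** *S is input-deterministic, and there are a bisimulation B and a refinement R.*
- **(G)** *There are a bisimulation B and a refinement R relative to B.*

*Moreover, the matching strategy can be chosen to depend only on S and φ.*

The three cases give Theorems 2, 5 and 6 of [1]. The statement of Theorem 6 there says that A represents κ, but its proof and the definitions in [1] use the negation of κ, as we do.

## 3. Proof

For executions $x_1,\dots,x_j$ of a program P, where $0\le j\le k$, write

$$\varphi_P(x_1,\dots,x_j)\;=\;Q_{j+1}\pi_{j+1}\cdots Q_k\pi_k:\ \kappa(x_1,\dots,x_j,\pi_{j+1},\dots,\pi_k),$$

with the quantifiers ranging over the executions of P. Call a bundle x an **attack** on P if $\varphi_P$ is false at every prefix of x, including the empty prefix and x itself.

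**Lemma.** *If every attack on T has an input-equivalent attack on S, then the conclusion of the theorem holds.*

*Proof.* Let σ be the strategy on S that allows exactly the moves after which $\varphi_S$ is false, or all moves if there is no such move.

Let ξ be winning on T. Every play of ξ is an attack: from a prefix at which $\varphi_T$ is true, no move of Bob makes it false and Alice can keep it true, which would defeat ξ. So T has an attack, hence so does S, and $\varphi_S$ is false at the empty history.

Wherever $\varphi_S$ is false, some next move keeps it false if the turn is Bob's, and every next move does if the turn is Alice's. The plays of σ are therefore exactly the attacks on S. Thus σ is winning and, by hypothesis, matches ξ. ∎

*Proof of the theorem.* We verify the hypothesis of the lemma.

**Step 1: refinements.** Suppose R is a refinement and x is a violating bundle of T. An accepting run of A on x, paired with x, is a run of $A\times T^k$. Answer its steps one after another. This gives a run of $A\times S^k$ that has the same inputs and visits F whenever the first run does, hence infinitely often. Taking its program components, we obtain:

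$$\text{every violating bundle of } T \text{ has an input-equivalent violating bundle of } S. \tag{1}$$

If all quantifiers are universal, the attacks are exactly the violating bundles. This proves (U).

**Step 2: one implication.** Assume (D) or (G). Let E be the set of pairs consisting of an execution of T and an execution of S such that, at every time, their states are related by B and their labels agree on inputs. Applying the bisimulation condition transition by transition shows that every execution of either program occurs in some pair of E. We claim that

$$\kappa(y)\Rightarrow\kappa(x)\qquad\text{for all }(x_1,y_1),\dots,(x_k,y_k)\in E. \tag{2}$$

Suppose that x is violating.

- In case (D), (1) gives a violating bundle z of S that is input-equivalent to x, and hence to y. By input-determinism, y and z have the same observation sequences. So y is violating.
- In case (G), answer an accepting run on x as in Step 1, at each time using the transitions of y. The definition of a refinement relative to B permits exactly this. The result is an accepting run on y, so y is violating.

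**Step 3: quantify it.** Fix j and the first j pairs in (2). Both ∀ and ∃ preserve implications, so we may put

$$Q_{j+1}(x_{j+1},y_{j+1})\in E\ \cdots\ Q_k(x_k,y_k)\in E$$

in front of each side. The left side mentions only the $y_i$, and as $(x_i,y_i)$ ranges over E, $y_i$ ranges over all executions of S. Likewise the right side mentions only the $x_i$, which range over all executions of T. The resulting implication is therefore

$$\varphi_S(y_1,\dots,y_j)\Rightarrow\varphi_T(x_1,\dots,x_j). \tag{3}$$

Given an attack x on T, choose any $y_i$ with $(x_i,y_i)\in E$. Then y is input-equivalent to x, and (3) for $j=0,\dots,k$ shows that y is an attack on S. ∎

## 4. Remarks

The proof above is complete. These remarks describe its scope and compare it with the original.

**Preservation is an inclusion.** The converse of the lemma also holds. If T has an attack, the construction of σ, applied to T, gives a winning strategy whose plays are all the attacks on T. A matching winning strategy on S has only attacks as plays. Hence, writing in(x) for the tuple of input sequences of x, the transformation preserves φ if and only if

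$$\{\mathrm{in}(x): x\text{ is an attack on }T\}\ \subseteq\ \{\mathrm{in}(y): y\text{ is an attack on }S\}.$$

The weaker conclusion that T satisfies φ whenever S does needs neither games nor the lemma. It follows from (1) in case (U), and it is (3) with j = 0 in the other cases.

**Silent labels.** Suppose $A_0$ recognizes the negation of κ on observation sequences. The buffering automaton A of [1] stores a state of $A_0$, one queue for each execution, and a flag. At each step it appends the non-silent labels to their queues. If all queues are then nonempty, it removes their heads and makes a transition of $A_0$ on them. The flag records whether this happened. A state of A is accepting if the flag is set and the state of $A_0$ is accepting.

Every execution supplies infinitely many observations. So $A_0$ is fed exactly the k observation sequences in lockstep, and accepting runs of the two automata correspond. Thus A accepts exactly the violating bundles, and the theorem applies to it unchanged.

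**Several types of violation.** The theorems of [1] use one automaton, but its definition of matching allows a family $A_1,\dots,A_n$, one for each type of violation. Suppose each $A_m$ has a witness $R_m$, with a common B in cases (D) and (G). Steps 1 and 2 apply to each $A_m$ and preserve acceptance by it. Taking the union of the languages gives (1) and (2), and the rest is unchanged. So a target play accepted by $A_m$ is matched by a play of σ accepted by $A_m$. In cases (D) and (G), one source play serves for all m.

**What the proof avoids.** A proof by back-and-forth translation must establish three facts about the procedure it constructs.

1. It is a strategy, that is, a function of the source history, although the hidden target play is not determined by that history.
2. It is winning.
3. It matches the target strategy.

The proofs of Theorems 5 and 6 in [1] check the second fact, by attaching a target play to each source play. The third requires the opposite direction. Nor can one secure the first by fixing the hidden choices, since that can destroy the third.

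For an example, let I = {0, 1}. Let each program take one transition to a final state and then output ⊥ forever. The first label can be a, b, 0 or 1 in T, and a, 0 or 1 in S. Name executions by their first labels. Take $\varphi=\exists\pi_1\forall\pi_2:\mathrm{false}$, and let A have one accepting state with all self-loops. Let B relate the two initial states and the two final states, and let R require $t_i\,B\,s_i$ for both i. Then (G) holds.

Consider a target strategy that replies 0 to a and 1 to b. The only source execution without inputs is a, so a matching strategy must allow both 0 and 1 after a. A fixed backward translation of a offers only one of them.

A complete back-and-forth proof therefore has to account for several hidden plays at once. The proof in Section 3 has no hidden plays. The strategy σ is a function of the source history by definition, and it wins and matches because its plays are exactly the attacks on S.
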